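\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem*{thms}{Main Theorem}
\theoremstyle{definition}
\newtheorem{deff}{Definition}
\newtheorem{examp}{Example}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\SL{\mathrm{SL}_2}
\newcommand\GLQ{\mathrm{GL}_2^+(\mathbb Q)}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\ord{\operatorname{ord}}
\newcommand\wt{\widetilde}
\newcommand\ee{\mathfrak e}
\newcommand\br{\mathbf r}
\newcommand\bs{\mathbf s}
\newcommand\mat[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand\leg[2]{\genfrac{(}{)}{}{}{#1}{#2}}

\title{Double coset operators for arbitrary multiplier systems}
\author{Claude}
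\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhou and Zhu determined when the generalized double coset operator $T_l$ can be defined between two characters of $\Gamma_0(N)$, assuming that each is a Dirichlet character times the character of an eta-quotient with integral exponents. We remove this assumption and allow all complex weights. If $l\nmid N$, no other characters admit $T_l$. If $l\mid N$, all further pairs arise by twisting with an arbitrary character of level $N/l$. The analogous description holds for every rational matrix of positive determinant if and only if $100\nmid N$, and we compute the defect in the remaining cases. We give applications to eta-quotients with complex exponents, to operators preserving a character, and to vector-valued multiplier systems.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Hecke Operators and Multiplier Systems}
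For every complex number $r$, the function
\[
\eta^r(\tau)=q^{r/24}\prod_{n\ge1}(1-q^n)^r,\qquad q=e^{2\pi i\tau},
\]
transforms under $\SL(\Z)$ with weight $r/2$ and a multiplier system. For $r=24$ its coefficients are governed by the classical Hecke operators. Shimura \cite{Shi} built the corresponding theory in half-integral weight. Earlier, Wohlfahrt \cite{Woh} had defined operators in any real weight which may change the multiplier system. Such an operator exists only if the two multiplier systems satisfy a compatibility condition, so the first problem is to solve that condition.

Zhou and Zhu \cite{ZZ} formulated these operators with double cosets. Say that a character of $\Gamma_0(N)$ is of \emph{eta type} if it equals $\chi v_\br$, where $\chi$ is a Dirichlet character modulo $N$ and $v_\br$ is the character of $\prod_{n\mid N}\eta^{r_n}(n\tau)$ with $r_n\in\Z$. Their main theorem \cite[Theorem 3.9]{ZZ} decides when the operator $T_l$ attached to $\mat100l$ exists between two characters of eta type. It has since been applied in \cite{Zhu} and \cite{Wan}. There are only finitely many characters of eta type at each level, whereas multiplier systems vary in continuous families. Zhu \cite{Zhu} notes the lack of a developed Hecke theory already in rational weight.

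We treat all multiplier systems, regarded as characters of the preimage $\wt{\Gamma_0(N)}$ of $\Gamma_0(N)$ in the universal cover. They need not be unitary. If $w$ is the character of $f(\tau)$, then $w^{B_l}$ denotes that of $f(l\tau)$.

\begin{thms}
Let $v,v'$ be arbitrary characters of $\wt{\Gamma_0(N)}$ and let $l$ be a positive integer.
\begin{enumerate}
\item If $l\nmid N$, then $T_l$ can be defined from $v$ to $v'$ if and only if $v=\chi v_\br$ and $v'=\chi'v_{\br'}$ are of eta type and satisfy \eqref{C1}--\eqref{C3}. In particular the weight lies in $\frac12\Z$.
\item If $l\mid N$, then $T_l$ can be defined from $v$ to $v'$ if and only if
\[
v=\chi v_\br\cdot w^{B_l},\qquad v'=\chi'v_{\br'}\cdot w,
\]
where the factors of eta type satisfy \eqref{C1}--\eqref{C3} and $w$ is any character of $\wt{\Gamma_0(N/l)}$. Every complex weight occurs.
\item For $\alpha\in\GLQ$ let $\Delta$ be generated by $\Gamma_0(N)$ and $\alpha^{-1}\Gamma_0(N)\alpha$. If $\Delta$ is not discrete, only characters of eta type admit $T_\alpha$. If $\Delta$ is discrete and $100\nmid N$, the pairs admitting $T_\alpha$ are exactly the twists, by characters of $\wt\Delta$, of the pairs of eta type admitting it. Whenever $100\mid N$, this last description fails for some $\alpha$.
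\end{enumerate}
\end{thms}

The full statements are Theorem \ref{thm:general}, Corollary \ref{coro:100} and Theorem \ref{thm:diag}. The two theorems allow different source and target levels. Theorem \ref{thm:general} also identifies the defect when $100\mid N$, which is an elementary abelian $2$-group. For nondiagonal $\alpha$ we do not give closed congruences for the finitely many pairs of eta type. These can be tested on a finite set of generators.

Several ideas in the proof come from work in weight zero. For a prime $l\nmid N$, the weight zero problem is essentially Ihara's lemma \cite{Iha,Rib}, and we use its proof by amalgams and the congruence subgroup property. An analogue for one prime dividing the level is due to Wiles \cite[Lemma 2.5]{Wil}. The passage to the limit over all congruence subgroups, and the use of $H^2$ of compact $p$-adic groups to control it, follow Calegari, Dimitrov and Tang \cite[\S4]{CDT}. They refine Ihara's lemma and show that, for characters of weight zero and finite order, this limit has no nontrivial $\SL(\widehat\Z)$-invariants. The restriction on the weight is akin to Deligne's theorem \cite{Del} on central extensions of arithmetic groups, which we do not use.

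\subsection{Applications}
The first application concerns eta-quotients with complex exponents. The criterion of Zhou and Zhu remains valid for them once one adds that every difference $r_n-r'_{n/l}$ is an integer (Theorem \ref{thm:complex}).

The second concerns operators which preserve the character. A character admits such an operator $T_l$ with $l>1$ if and only if it is of eta type (Theorem \ref{thm:self}).

The third concerns multiplier systems of higher rank on arbitrary congruence subgroups. In the nondiscrete case, the only compatible ones are sums of congruence representations tensored with symmetric powers (Theorem \ref{thm:vector}).

\subsection{Outline of the Paper and Notation}
Section \ref{sec:mult} sets up multiplier systems and identifies the characters of eta type intrinsically. Section \ref{sec:op} proves the Main Theorem. Sections \ref{sec:complex}--\ref{sec:vector} contain the applications, and Section \ref{sec:misc} discusses noncongruence groups.

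We write $\ee(t)=e^{2\pi it}$, denote the entries of a matrix by $\mat abcd$, and put
\[
x(b)=\mat1b01,\quad y(c)=\mat10c1,\quad h(a)=\mat a00{a^{-1}},\quad B_n=\mat n001 .
\]
For a prime $p$ let $E_p(e)=\{g\in\SL(\Z_p):p^e\mid c\}$. This group is generated by $x(\Z_p)$, $y(p^e\Z_p)$ and $h(\Z_p^\times)$. We use two elementary facts.
\begin{itemize}
\item[(F1)] The values of a continuous character of $E_p(e)$ on $x(\Z_p)$ and $y(p^e\Z_p)$ have order dividing the $p$-part of $24$. Indeed, conjugation by $h(a)$ multiplies $b$ by $a^2$ and $c$ by $a^{-2}$.
\item[(F2)] The groups $x(\Z_p)$ and $y(p^e\Z_p)$ generate the subgroup $d\equiv1\pmod{p^e}$ of $E_p(e)$. This is standard for $e=0$. For $e>0$ it follows from $x(b)y(c)=y(c/s)h(s)x(b/s)$, where $s=1+bc$.
\end{itemize}
For $p\nmid n$, let $\Lambda_p(n)$ be the kernel of $\SL(\Z[1/p])\to\SL(\Z/n\Z)$. For a profinite group $K$, we write $H^2(K)$ for continuous cohomology with coefficients in the discrete trivial module $\C^\times$.

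\section{Multiplier Systems and Eta-quotients}\label{sec:mult}
Consider pairs $(A,\phi)$, where $A\in\GLQ$ and $\phi$ is a holomorphic logarithm of $(c\tau+d)/\sqrt{\det A}$ on the upper half plane. They form a group acting on functions in each weight $k\in\C$:
\[
(A,\phi)(B,\psi)=(AB,\phi\circ B+\psi),\qquad f|_k(A,\phi)=e^{-k\phi}\,f\circ A .
\]
The kernel of the projection to $\GLQ$ is generated by the central element $z=(I,2\pi i)$. Let $\wt G$ be the preimage of a subgroup $G$, and $\wt A$ the lift of $A$ given by the principal logarithm.

A \emph{character} is any homomorphism $v\colon\wt G\to\C^\times$, and $v(A)$ means $v(\wt A)$. If $f\ne0$ satisfies $f|_k\gamma=v(\gamma)f$ on $\wt G$, then $v(z)=\ee(-k)$. The characters of the double cover used in \cite{ZZ} are those with $v(z)=\pm1$. For $\alpha\in\GLQ$ put $G^\alpha=\alpha^{-1}G\alpha$ and $v^\alpha(\gamma)=v(\wt\alpha\gamma\wt\alpha^{-1})$. A Dirichlet character $\chi$ modulo $N$ gives the character $\chi(d)$ of $\wt{\Gamma_0(N)}$.

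For $r\in\C$, let $v_\eta^r$ be the character of $\eta^r$. It takes the value $\ee(r/24)$ at $x(1)$ and at $y(-1)$. The lifts of these two matrices are conjugate and generate $\wt{\SL(\Z)}$, so every character of that group is some $v_\eta^r$. For a complex sequence $\br=(r_n)_{n\mid N}$, the character $v_\br=\prod_n(v_\eta^{r_n})^{B_n}$ of $\wt{\Gamma_0(N)}$ satisfies
\begin{equation}\label{eq:values}
v_\br(z)=\ee\Big(-\frac12\sum r_n\Big),\quad
v_\br(x(1))=\ee\Big(\frac1{24}\sum nr_n\Big),\quad
v_\br(y(-N))=\ee\Big(\frac1{24}\sum\frac Nnr_n\Big).
\end{equation}

Let $\widehat G$ denote the closure of $G\subseteq\SL(\Q)$ in $\SL(\mathbb A_f)$, where $\mathbb A_f$ is the ring of finite adeles. By strong approximation, if $G$ contains some $\Gamma(n)$, then $\widehat G$ is open and $G=\widehat G\cap\SL(\Q)$. For example, the closure of $\Gamma_0(N)$ is $\prod_pE_p(\ord_pN)$. A \emph{congruence subgroup} is a subgroup of $\SL(\Q)$ which contains some $\Gamma(n)$ and is discrete in $\SL(\mathbb R)$.

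\begin{lemm}\label{lemm:dich}
Let $\Gamma(n)\subseteq\Delta\subseteq\SL(\Q)$. Either $\Delta$ lies in a $\GLQ$-conjugate of $\SL(\Z)$, or $\Delta$ contains some $\Lambda_p(n')$ and is not discrete. In particular, the second case holds if $\Delta$ has an element of nonintegral trace.
\end{lemm}
\begin{proof}
Let $H_p$ be the projection of $\widehat\Delta$ to $\SL(\Q_p)$. It is open. If every $H_p$ is compact, each stabilizes a lattice, which can be taken to be $\Z_p^2$ for $p\nmid n$. Then $\Delta$ stabilizes a lattice in $\Q^2$.

Otherwise some $H_p$ equals $\SL(\Q_p)$, since every proper open subgroup of $\SL(\Q_p)$ is compact (Tits; see \cite{Pra}). The group $\widehat\Delta\cap\SL(\Q_p)$ is open and normal in $H_p$, so it is all of $\SL(\Q_p)$. Hence $\Delta\supseteq\Lambda_p(n')$, where $n'$ is the prime-to-$p$ part of $n$.
\end{proof}

Two characters of congruence subgroups have the same \emph{germ} if they agree on some $\wt{\Gamma(n)}$. Germs form an abelian group, on which $\GLQ$ acts through $v\mapsto v^\alpha$. Scalars act trivially, and the germ of a character of $\wt G$ is fixed by $G$. The characters of $\wt G$ with trivial germ are the continuous characters of $\widehat G$.

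Let $\theta$ be the germ of $v_\eta$. The classical formula for $v_\eta$ \cite[Chapter 4]{Kno} gives $v_\eta(A)=\leg cd$ for $A\in\Gamma(24)$. Thus $\theta^2=1$. On $\Gamma(24n)$ we have $\leg{c/n}d=\leg cd$, so $B_n$ fixes $\theta$. Hence all of $\GLQ$ fixes $\theta$. A \emph{congruence character} is one whose germ is $1$ or $\theta$.

\begin{prop}\label{prop:eta}
A character of $\wt{\Gamma_0(N)}$ with trivial germ which equals $1$ at $x(1)$ and $y(-N)$ is a Dirichlet character modulo $N$. The congruence characters of $\wt{\Gamma_0(N)}$ are exactly the characters of eta type.
\end{prop}
\begin{proof}
The first assertion follows from continuity and (F2). A character $\chi v_\br$ of eta type has germ $\theta^{\sum r_n}$.

Conversely, let $v$ be a congruence character. Multiplying by $v_\eta$ if necessary, assume its germ is trivial, and write $v=\prod_pv_p$ on $\prod_pE_p(\ord_pN)$. A factor with $p\nmid N$ defines a character of $\SL(\Z)$, hence an even power of $v_\eta$. We divide by these factors. Put $e=\gcd(24,N^3)$. By (F1),
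\[
v(x(1))=\ee(A/e),\qquad v(y(-N))=\ee(B/e)
\]
with $A,B\in\Z$. As $1-N^2$ is prime to $e$, we can solve $a+Nb\equiv A$ and $Na+b\equiv B\pmod e$. By \eqref{eq:values}, the character $u$ of $(\eta^a(\tau)\eta^b(N\tau))^{24/e}$ has the same two values as $v$. It remains to make the germ of $u$ trivial, for then $v/u$ is a Dirichlet character.

If $N$ is odd, $24/e$ is even and the germ is trivial. If $N\equiv2\pmod4$, the relation $(x(1)y(-2))^4=I$ and (F1) give $v_2(x(1))^4=v_2(y(-N))^4$. This says $A\equiv B\pmod2$, so $a+b$ is even and the germ is again trivial. If $4\mid N$, multiply $u$ if necessary by the character of $\eta^{-2}(\tau)\eta^5(2\tau)\eta^{-2}(4\tau)$. That character has germ $\theta$ and equals $1$ at both matrices.
\end{proof}

\section{Generalized Double Coset Operators}\label{sec:op}

\begin{deff}[{compare \cite[Definition 1]{ZZ}}]
Let $G,G'$ be commensurable with $\SL(\Z)$ and let $\alpha\in\GLQ$. Characters $v$ of $\wt G$ and $v'$ of $\wt{G'}$ are \emph{$\alpha$-compatible} if $v^\alpha=v'$ on $\wt{G^\alpha}\cap\wt{G'}$. In that case, for $f$ of weight $k$ and character $v$, put
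\[
T_\alpha f=\sum_{g\in(\wt{G^\alpha}\cap\wt{G'})\backslash\wt{G'}}v'(g)^{-1}f|_k\wt\alpha g .
\]
For $\alpha=\mat100l$ we write $T_l$.
\end{deff}

For $f\ne0$, compatibility says exactly that each summand depends only on its coset. Right multiplication permutes the cosets, so $T_\alpha f$ has character $v'$.

Suppose $G,G'$ are congruence subgroups. The common germ of $v^\alpha$ and $v'$ is then fixed by $\Delta=\langle G^\alpha,G'\rangle$. We therefore ask when a fixed germ comes from a character.

\subsection{Extending a germ}

\begin{lemm}\label{lemm:obs}
Let $\xi$ be a germ fixed by a congruence subgroup $\Delta$. There is a class $o(\xi)\in H^2(\widehat\Delta)$ which is trivial if and only if $\xi$ is the germ of a character of $\wt\Delta$. It is multiplicative in $\xi$ and commutes with restriction to congruence subgroups of $\Delta$.
\end{lemm}
\begin{proof}
Represent $\xi$ by a character $v$ on a normal congruence subgroup $\Gamma$ of $\Delta$. The finitely many $\Delta$-conjugates of $v$ have the same germ, so after shrinking $\Gamma$ they are equal. Extend $v$ to a function $t\colon\wt\Delta\to\C^\times$ with
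\begin{equation}\label{eq:t}
t(\gamma g)=v(\gamma)t(g)=t(g\gamma)\qquad(\gamma\in\wt\Gamma,\ g\in\wt\Delta).
\end{equation}
Then $c(g,g')=t(gg')t(g)^{-1}t(g')^{-1}$ is a cocycle on the finite quotient $\Delta/\Gamma$ of $\widehat\Delta$. Let $o(\xi)$ be its class. Two choices of $t$ differ by a locally constant function on $\widehat\Delta$, so the class is well defined. It is trivial exactly when some choice of $t$ is a character. The other assertions are immediate from the construction.
\end{proof}

For a class with cocycle $c$ and commuting elements $g,g'$, put $\langle g,g'\rangle=c(g,g')/c(g',g)$. This is the commutator of lifts in the associated central extension, so it is bimultiplicative on any two commuting subgroups. Multiplying splittings of the factors gives the following principle.
\begin{itemize}
\item[(F3)] A class on a product $\prod_pK_p$ of profinite groups is trivial if and only if it is trivial on each $K_p$ and $\langle K_p,K_{p'}\rangle=1$ for all $p\ne p'$.
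\end{itemize}

For $p\le3$, the group $E_p(1)/\{\pm I\}$ is a pro-$p$ group, topologically generated by $x(1)$ and $y(p)$ by (F2). Hence its Frattini quotient is given by the homomorphism
\begin{equation}\label{eq:frattini}
\pi\colon E_p(1)\to\F_p^2,\qquad \mat abcd\mapsto(ab,\ ac/p)\bmod p .
\end{equation}
The kernel of the second coordinate is $E_p(2)$. The kernel of the first is conjugate to $E_p(2)$ by $B_p$.

\begin{lemm}\label{lemm:sylow}
If $P$ is a torsion-free open pro-$p$ subgroup of $\SL(\Q_p)$, then $H^2(P)=1$. For $p\le3$, the group $E_p(2)$ is the direct product of $\{\pm I\}$ and such a subgroup, and $H^2(E_p(1)/\{\pm I\})=1$.
\end{lemm}
\begin{proof}
By Lazard \cite[V.2.5.8]{Laz} and Serre \cite{Ser65}, a torsion-free $p$-adic analytic pro-$p$ group satisfies Poincar\'e duality in its dimension, with orientation character $\det\mathrm{Ad}$. For $P$ the dimension is $3$ and the orientation is trivial. Therefore $H^2(P)=H^2(P,\Q_p/\Z_p)$ is dual to
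\[
\varprojlim_nH^1(P,\Z/p^n\Z)=\Hom_{\rm cont}(P,\Z_p).
\]
This vanishes because $\mathfrak{sl}_2(\Q_p)$ is perfect.

Let $p\le3$. The condition $d\equiv1\pmod 4$ for $p=2$, or $d\equiv1\pmod3$ for $p=3$, defines a pro-$p$ complement to $\{\pm I\}$ in $E_p(2)$. It is torsion-free, since $X^2+1$ has no root modulo $4$ and $X^2+X+1$ has none modulo $9$.

Let $C=E_p(1)/E_p(2)$, a cyclic group of order $p$, and let $Y$ be the group of continuous characters of $E_p(2)/\{\pm I\}$. We have $H^2(C)=1$ and $H^2(E_p(2)/\{\pm I\})=1$. By the Hochschild--Serre sequence it suffices to prove $H^1(C,Y)=1$.

The group $\Gamma_0(p^2)$ has genus zero, no elliptic points and $p+1$ cusps. Of these, $p$ lie over the cusp $\infty$ of $\Gamma_0(p)$ and are permuted cyclically by $C$. Thus the abelianization of $\Gamma_0(p^2)/\{\pm I\}$ is the free $\Z[C]$-module on $x(1)$. By density and (F1), $Y$ embeds in $\Hom(\Z[C],\mu_e)$, where $e=8$ for $p=2$ and $e=3$ for $p=3$.

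This embedding is onto, by counting. For $p=3$, the group $E_3(2)/\{\pm I\}$ is isomorphic to the kernel of $\SL(\Z_3)\to\SL(\F_3)$, which has the quotient $\F_3^3$. For $p=2$, take $N=4$ and $(r_1,r_2,r_4)=(3a,-3a-3b,3b)$ with $a,b\in\Z$. Then $v_\br$ has trivial germ and order dividing $8$, and is trivial at $-I$. By (F1) and (F2) its components at odd primes are trivial, so $v_\br\in Y$. Its values at $x(1)$ and $y(-4)$ are $\ee((2b-a)/8)$ and $\ee((2a-b)/8)$, which gives $64$ characters. Hence $Y$ is coinduced, and $H^1(C,Y)=1$.
\end{proof}

\begin{lemm}\label{lemm:local}
Let $K\subset\SL(\Q_p)$ be a compact group generated by $\mathrm{GL}_2(\Q_p)$-conjugates of groups $E_p(e)$. A class in $H^2(K)$ with $\langle-I,K\rangle=1$ is trivial.
\end{lemm}
\begin{proof}
Conjugate $K$ into $\SL(\Z_p)$. For a prime $\ell\ne p$, a Sylow $\ell$-subgroup of $K$ embeds in $\SL(\F_p)$. It is therefore cyclic or generalized quaternion, and has trivial Schur multiplier. So the class has $p$-power order.

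By hypothesis $-I$ has a central lift of order two in the associated extension. Thus the class is inflated from $K/\{\pm I\}$. It now suffices to find a subgroup $P\ni-I$ of finite index prime to $p$ with $H^2(P/\{\pm I\})=1$. For $p\ge5$, take the product of $\{\pm I\}$ and a Sylow $p$-subgroup. The latter is torsion-free, so Lemma \ref{lemm:sylow} applies.

For $p\le3$, by the same lemma, it suffices to show that after conjugation either $K\subseteq E_p(2)$ or $E_p(1)\subseteq K\subseteq\SL(\Z_p)$. Note that $K$ is generated by elements with eigenvalues in $\Q_p$. Call these elements generators.

Suppose first that $K$ fixes a line modulo $p$, so we may assume $K\subseteq E_p(1)$. An element of $E_p(1)$ has $a\equiv d\pmod p$. If $\ord_p(bc)=1$, its characteristic polynomial $(X-a)(X-d)-bc$ has no root in $\Z_p$. Hence the map \eqref{eq:frattini} sends each generator into a coordinate axis. Either $\pi(K)$ lies in one axis, and $K$ is conjugate into $E_p(2)$, or $\pi(K)=\F_p^2$, and $K=E_p(1)$.

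Now suppose that $K$ fixes no line modulo $p$. A generator which is not scalar modulo $p$ fixes exactly one line modulo $p$. So there are two such generators $g,g'$ with different lines, and their primitive eigenvectors form a basis of $\Z_p^2$. In this basis $g$ is upper triangular with unit entry $b$, and $g'=\mat a0c{a^{-1}}$ with $c$ a unit. The lower left entry of $g'^p$ is $c(a+a^{-1})$ for $p=2$ and $c(a^2+1+a^{-2})$ for $p=3$. It has valuation one in both cases. Thus $\pi(g)$ and $\pi(g'^p)$ span $\F_p^2$, and $K\supseteq E_p(1)$.
\end{proof}

\begin{coro}\label{coro:H2}
We have $H^2(\SL(\Z_p))=1$ for every $p$, and $H^2(\SL(\widehat\Z))=1$.
\end{coro}
\begin{proof}
The dense subgroup $\SL(\Z)$ is generated by elements of orders $4$ and $6$, each having $-I$ as a power. So $\langle-I,\SL(\Z_p)\rangle=1$ for every class, and Lemma \ref{lemm:local} applies. Since $\SL(\Z_p)$ is generated by pro-$p$ subgroups, the pairings between different primes are trivial. Now use (F3).
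\end{proof}

\subsection{Germs with nondiscrete stabilizer}
We need two published results about $\Lambda_p(n)$.
\begin{itemize}
\item[(I)] (Ihara; see \cite[II.1.4]{Ser80}.) The group $\Lambda_p(n)$ is the free product of $\Gamma(n)$ and $\Gamma(n)^{B_p}$ amalgamated along their intersection $\Gamma(n)\cap\Gamma_0(p)$.
\item[(S)] (Mennicke \cite{Men}, Serre \cite{Ser70}.) Every finite-dimensional complex representation of $\Lambda_p(n)$ agrees on some $\Lambda_p(n')$ with a rational representation of $\SL(\C)$. In particular, every homomorphism $\Lambda_p(n)\to\C^\times$ is trivial on some $\Lambda_p(n')$.
\end{itemize}

\begin{thm}\label{thm:rigid}
A germ whose stabilizer in $\SL(\Q)$ is not discrete equals $1$ or $\theta$.
\end{thm}
\begin{proof}
Fix $p$, and let $\mathcal Y$ be the group of germs fixed by some $\Lambda_p(n)$. By Lemma \ref{lemm:dich} it suffices to prove $\mathcal Y=\{1,\theta\}$. The group $\mathcal Y$ is stable under $\GLQ$. We first show that $\mathcal Y_0=\{\xi\in\mathcal Y:\xi(z)=1\}$ is finite.

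Let $\xi\in\mathcal Y_0$. It is fixed by some $\Gamma(n)$ with $p\nmid n$. After replacing $n$ by a multiple prime to $p$, the cocycle defining $o(\xi)$ factors through $\SL(\Z_p)$. By Corollary \ref{coro:H2}, $\xi$ is the germ of a homomorphism $v\colon\Gamma(n)\to\C^\times$. The same argument for $\xi^{B_p^{-1}}$ gives, after enlarging $n$, a homomorphism $v'\colon\Gamma(n)^{B_p}\to\C^\times$ with germ $\xi$. The quotient $v/v'$ on $\Gamma(n)\cap\Gamma_0(p)$ has trivial germ. Enlarging $n$ once more, still prime to $p$, makes it a continuous character $\omega_\xi$ of $E_p(1)$. Fix these choices for each $\xi$.

By (F1) and (F2) there are finitely many possible $\omega_\xi$. Suppose $\omega_{\xi_1}=\omega_{\xi_2}$. For a common $n$, the homomorphisms $v_1/v_2$ and $v_1'/v_2'$ agree on $\Gamma(n)\cap\Gamma_0(p)$. By (I) they extend to $\Lambda_p(n)$, and by (S) their germ is trivial. Hence $\xi_1=\xi_2$, and $\mathcal Y_0$ is finite.

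Now let $\xi\in\mathcal Y$. Its $\SL(\Q)$-orbit lies in the finite set $\xi\mathcal Y_0$. The group $\SL(\Q)$ is generated by divisible subgroups, so it has no proper subgroup of finite index. Therefore it fixes $\xi$. By Corollary \ref{coro:H2}, $\xi$ is the germ of $v_\eta^r$ for some $r\in\C$.

Finally, $h(2)$ and $h(3)$ act as $B_4$ and $B_9$. For $n=4,9$, the character $(v_\eta^r)^{B_n}/v_\eta^r$ of $\wt{\Gamma_0(n)}$ therefore has trivial germ. By (F1), its value $\ee((n-1)r/24)$ at $x(1)$ is a $24$th root of unity. So $3r$ and $8r$ are integers, and $r\in\Z$.
\end{proof}

\subsection{The classification}
Fix positive integers $N,N'$ and $\alpha\in\GLQ$, and put
\[
G=\Gamma_0(N)^\alpha,\qquad G'=\Gamma_0(N'),\qquad\Delta=\langle G,G'\rangle .
\]
Suppose for the moment that $\Delta$ is discrete. Let $J_p,J_p'$ be the closures of $G,G'$ in $\SL(\Q_p)$, and put $K_p=\langle J_p,J'_p\rangle$. Then $\widehat G=\prod J_p$, $\widehat{G'}=\prod J'_p$ and $\widehat\Delta=\prod K_p$. Let $A_p$ be the topological abelianization of $K_p$, which is finite. Let $D_p$ and $D_p'$ be the quotients of $A_p$ by the images of $J_p$ and $J_p'$ respectively.

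We call $\alpha$ \emph{exceptional} if $K_5$ has a normal pro-$5$ subgroup whose quotient is the quaternion group $Q_8$.

\begin{lemm}\label{lemm:D}
The groups $D_p,D_p'$ are $p$-groups unless $p=5$ and $\alpha$ is exceptional. In that case $25$ divides $N$ and $N'$, and each of $D_5,D_5'$ is a $5$-group times a group of order two. A diagonal matrix is never exceptional.
\end{lemm}
\begin{proof}
For $p\le3$, the group $K_p$ is generated by pro-$p$ subgroups and by $-I\in J_p\cap J_p'$. This proves the assertion for these primes.

Let $p\ge5$. Conjugate $K_p$ into $\SL(\Z_p)$, and let $\overline K$ be its image modulo $p$. The element $h(2)$ has distinct eigenvalues modulo $p$, so its conjugate in $J_p$ is diagonal in some basis of $\Z_p^2$. In this basis $J_p$ is given by $p^i\mid b$ and $p^j\mid c$, with $i,j\ge0$ and $i+j=\ord_pN$. Its image in $\overline K$ is generated by a split torus $T$ and by unipotent elements. The image equals $T$ only if $p^2\mid N$. Define $T'$ from $J_p'$ in the same way.

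A character of $K_p$ of order prime to $p$ factors through $\overline K$ and kills the unipotent elements. If $T$ and $T'$ are conjugate in $\overline K$, such a character is trivial on $J_p$ exactly when it is trivial on $J_p'$. In that case $D_p$ and $D'_p$ are $p$-groups.

For $p\ge7$, choose a prime $\ell\mid p-1$ such that the $\ell$-part $\ell^a$ of $p-1$ does not divide $4$. A Sylow $\ell$-subgroup of $\SL(\F_p)$ has just one cyclic subgroup of order $\ell^a$. By Sylow's theorem the $\ell$-parts of $T$ and $T'$ are conjugate in $\overline K$. Their centralizers in $\SL(\F_p)$ are $T$ and $T'$, which are therefore conjugate too.

For $p=5$ the tori have order $4$. They are conjugate if $8\nmid|\overline K|$. Otherwise $\overline K/\{\pm I\}\subseteq A_5$ is $A_5$, $A_4$ or a Klein four-group; here $A_4,A_5$ denote the alternating groups. In the first two cases all involutions are conjugate, so $T$ and $T'$ are conjugate. In the last case $\overline K=Q_8$, which is the exceptional case. The images of $J_5$ and $J_5'$ are then $T$ and $T'$, each of index two. This gives the stated properties.

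If $\alpha$ is diagonal, $J_5$ contains $h(\Z_5^\times)$, which generates $J_5'$ together with unipotent elements. So $D_5$ has odd order, and $\alpha$ is not exceptional.
\end{proof}

\begin{thm}\label{thm:general}
Let $\mathcal P$ be the group of $\alpha$-compatible pairs $(v,v')$ of characters of $\wt{\Gamma_0(N)}$ and $\wt{\Gamma_0(N')}$. Let $\mathcal P_\eta$ be the subgroup of pairs of eta type.
\begin{enumerate}
\item If $\Delta$ is not discrete, then $\mathcal P=\mathcal P_\eta$.
\item If $\Delta$ is discrete, put
\[
\mathcal P_0=\mathcal P_\eta\cdot\{(w^{\alpha^{-1}},w):w\text{ a character of }\wt\Delta\}.
\]
Then $\mathcal P=\mathcal P_0$ unless $\alpha$ is exceptional. For exceptional $\alpha$,
\[
\mathcal P/\mathcal P_0\cong\Hom(D_2\times D_2',\{\pm1\}).
\]
\end{enumerate}
\end{thm}
\begin{proof}
Let $(v,v')\in\mathcal P$, and let $\xi$ be the common germ of $v^\alpha$ and $v'$. It is fixed by $\Delta$. Part 1 follows from Theorem \ref{thm:rigid} and Proposition \ref{prop:eta}.

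Let $\Delta$ be discrete. We claim that $(v,v')\in\mathcal P_0$ if and only if $o(\xi)\in H^2(\widehat\Delta)$ is trivial. If $\xi$ is the germ of a character $w$ of $\wt\Delta$, then $(v/w^{\alpha^{-1}},v'/w)$ is a compatible pair with trivial germs, so it lies in $\mathcal P_\eta$. For the converse we only need $o(\theta)=1$. This holds because $\Delta$ lies in a conjugate of $\SL(\Z)$ and every conjugate of $v_\eta$ has germ $\theta$.

The class $o(\xi)$ is trivial on $\widehat G$ and on $\widehat{G'}$. Hence the character $\langle-I,\cdot\rangle$ of $K_p$ is trivial on $J_p$ and $J_p'$, and so on $K_p$. By Lemma \ref{lemm:local}, $o(\xi)$ is trivial on each $K_p$. By (F3), the coset of $(v,v')$ modulo $\mathcal P_0$ is determined by the pairings
\[
\langle\ ,\ \rangle\colon A_p\times A_{p'}\to\C^\times\qquad(p<p').
\]
These are trivial on $J_p\times J_{p'}$ and on $J_p'\times J'_{p'}$. Call a pairing with this property admissible.

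The images of $J_p$ and $J_p'$ generate $A_p$, and the quotient of $A_p$ by their intersection is $D_p\times D_p'$. An admissible pairing kills this intersection in each variable. So it is the same as a pairing on $D_p\times D'_{p'}$ together with a pairing on $D_p'\times D_{p'}$. By Lemma \ref{lemm:D}, it is trivial unless $(p,p')=(2,5)$ and $\alpha$ is exceptional. In that case the admissible pairings form the group $\Hom(D_2\times D_2',\{\pm1\})$.

It remains to realize an admissible pairing $\beta$ on $A_2\times A_5$. The function $c(g,g')=\beta(g_2,g'_5)$, where subscripts denote local components, is bimultiplicative on $\widehat\Delta$ and hence a cocycle. It is identically $1$ on $G\times G$ and on $G'\times G'$, and it factors through the quotient by $\{\pm I\}$. The group $\Delta/\{\pm I\}$ embeds in $\mathrm{PSL}_2(\Z)$, so it is a free product of cyclic groups. All its central extensions by $\C^\times$ therefore split. Thus there is a function $t\colon\Delta\to\C^\times$ with $t(gg')=c(g,g')t(g)t(g')$.

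The restrictions of $t$ to $G$ and $G'$ are homomorphisms which agree on $G\cap G'$. They define a compatible pair. The function $t$ satisfies \eqref{eq:t} for a sufficiently small $\Gamma$. So the class of this pair is that of $c$, whose pairing on $A_2\times A_5$ is $\beta$.
\end{proof}

\begin{coro}\label{coro:100}
Let $N'=N$. Then $\mathcal P=\mathcal P_0$ for every $\alpha$ with discrete $\Delta$ if and only if $100\nmid N$.
\end{coro}
\begin{proof}
If $25\nmid N$, no $\alpha$ is exceptional. Suppose $4\nmid N$. Then either $J_2=K_2$, or the inclusion $J_2\subset K_2$ is conjugate to $E_2(1)\subset\SL(\Z_2)$. In both cases the conjugates of $J_2$ generate $K_2$, so $D_2=1$. Likewise $D_2'=1$.

Now let $100\mid N$. In $\SL(\F_5)$, the matrices $\mathbf i=\mat2003$ and $\mathbf j=\mat0{-1}10$ are conjugate and generate $Q_8$. Choose $\gamma\in\SL(\Z)$ congruent to $I$ modulo the prime-to-$5$ part of $N$, with $\gamma^{-1}\mathbf i\gamma\equiv\mathbf j\pmod5$. Put $\alpha=B_{10}^{-1}\gamma^{-1}B_5$. Conjugation by $B_5^{-1}\gamma$ turns $G$ and $G'$ into the subgroups
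\[
\{10\mid b,\ \tfrac N{10}\mid c\}\qquad\text{and}\qquad\{5\mid b,\ \tfrac N5\mid c\}^{\gamma}
\]
of $\SL(\Z)$. So $\Delta$ is discrete. The images modulo $5$ are $\langle\mathbf i\rangle$ and $\langle\mathbf j\rangle$, so $\alpha$ is exceptional. With $e=\ord_2N\ge2$, the groups $J_2'$ and $K_2$ become $E_2(e)$ and $E_2(e-1)$. Hence $|D_2'|=2$, and $\mathcal P\ne\mathcal P_0$.
\end{proof}

We finish with diagonal matrices. Parts 1 and 2 of the Main Theorem are the case $m=1$, $N'=N$ of the next result. Taking $w=v_\eta^{2k}$ there gives any weight $k$.

\begin{thm}\label{thm:diag}
Let $l,m$ be coprime positive integers, $\alpha=\mat m00l$ and $L=\operatorname{lcm}(mN,lN')$.
\begin{enumerate}
\item Let $\chi v_\br$ and $\chi'v_{\br'}$ be of eta type, of levels $N$ and $N'$. For $n\mid L$ put $s_n=r_{n/m}-r'_{n/l}$, where undefined terms are $0$. The two characters are $\alpha$-compatible if and only if
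\begin{gather}
\kappa:=\frac12\sum_{n\mid L}s_n\in\Z,\label{C1}\\
\sum_{n\mid L}ns_n\equiv\sum_{n\mid L}\frac Lns_n\equiv0\pmod{24},\label{C2}\\
\chi'(d)=\chi(d)\leg{(-1)^\kappa\prod_nn^{|s_n|}}{d}\quad\text{for all $d>0$ prime to $6L$.}\label{C3}
\end{gather}
\item If $l\nmid N$ or $m\nmid N'$, there are no other $\alpha$-compatible pairs.
\item If $l\mid N$ and $m\mid N'$, put $M=\gcd(N/l,N'/m)$. The $\alpha$-compatible pairs are exactly
\[
(\chi v_\br\cdot w^{B_l},\ \chi'v_{\br'}\cdot w^{B_m}),
\]
where \eqref{C1}--\eqref{C3} hold and $w$ is an arbitrary character of $\wt{\Gamma_0(M)}$.
\end{enumerate}
\end{thm}
\begin{proof}
Part 1 is the criterion of \cite{ZZ} in a form suited to two levels. After conjugation by $B_l$, compatibility reads
\begin{equation}\label{eq:vs}
v_\bs=\chi'/\chi\quad\text{on }\wt{\Gamma_0(L)}.
\end{equation}
Evaluation at $z$, $x(1)$ and $y(-L)$ shows that \eqref{C1} and \eqref{C2} are necessary. Under these two conditions, $v_\bs$ is a Dirichlet character modulo $L$ by Proposition \ref{prop:eta}. By the theorem of Gordon, Hughes and Newman \cite[Theorem 1.64]{Ono}, its value at a positive $d$ prime to $6L$ is the symbol in \eqref{C3}. Every unit class modulo $L$ contains such a $d$, which proves Part 1.

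The group $G$ consists of the matrices of determinant one with $a,d\in\Z$, $b\in\frac lm\Z$ and $c\in\frac{mN}l\Z$. So $\Delta$ contains $x(1)y(mN/l)$ and $x(l/m)y(N')$, whose traces are $2+mN/l$ and $2+lN'/m$. Under the hypothesis of Part 2 one of these is not an integer. Now apply Lemma \ref{lemm:dich} and Theorem \ref{thm:general}.

In Part 3, both $G$ and $G'$ lie in $\Gamma_0(M)^{B_m}$. The group $\widehat\Delta$ contains $h(\widehat\Z^\times)$, $x(m^{-1}\widehat\Z)$ and $y(mM\widehat\Z)$. Hence $\Delta=\Gamma_0(M)^{B_m}$, and its characters are the $w^{B_m}$. The matrix $B_m\alpha^{-1}$ is a scalar multiple of $B_l$, and $\alpha$ is not exceptional by Lemma \ref{lemm:D}. Theorem \ref{thm:general} completes the proof.
\end{proof}

\section{Eta-quotients with Complex Exponents}\label{sec:complex}

\begin{thm}\label{thm:complex}
In Part 1 of Theorem \ref{thm:diag}, allow $\br$ and $\br'$ to be complex. Then $\chi v_\br$ and $\chi'v_{\br'}$ are $\alpha$-compatible if and only if every $s_n$ is an integer and \eqref{C1}--\eqref{C3} hold.
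\end{thm}
\begin{proof}
Compatibility is still equivalent to \eqref{eq:vs}, and we have already solved that equation for integral $\bs$. It suffices to show that $\bs$ is integral whenever $v_\bs$ is a congruence character. We use induction on $L$. For $L=1$ this follows from $v_\bs(z)=\pm1$.

Let $p^e\parallel L$ with $e\ge1$. Separating the indices divisible by $p^e$, write $v_\bs=v_{\mathbf a}\cdot v_{\mathbf b}^{B_{p^e}}$, with $\mathbf a$ of level $L/p$ and $\mathbf b$ of level $L/p^e$. The germ of $v_{\mathbf a}$ is fixed by $y(L/p)$. It is also fixed by $x(p^{-e})$, since the germs of $v_\bs$ and $v_{\mathbf b}^{B_{p^e}}$ are. The product of these two matrices has the nonintegral trace $2+L/p^{e+1}$. By Lemma \ref{lemm:dich} and Theorem \ref{thm:rigid}, $v_{\mathbf a}$ is a congruence character. Hence so is $v_{\mathbf b}$, and induction applies to both.
\end{proof}

\begin{examp}
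Let $N=N'=m=1$, $l>1$ and $r,r'\in\C$. Then $T_l$ exists from $v_\eta^r$ to $v_\eta^{r'}$ if and only if $r,r'$ are integers with
\[
r\equiv r'\pmod4,\qquad r\equiv lr'\pmod{24},\qquad r'\equiv lr\pmod{24},
\]
and $l$ is a square when $r$ is odd.
\end{examp}

\section{Operators Preserving the Character}\label{sec:self}

\begin{thm}\label{thm:self}
For a character $v$ of $\wt{\Gamma_0(N)}$ the following are equivalent.
\begin{enumerate}
\item $T_l$ can be defined from $v$ to $v$ for some $l>1$.
\item $v$ is of eta type.
\item $T_l$ can be defined from $v$ to $v$ for every square $l$ prime to $6$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume 1. The germ of $v$ is fixed by $B_l$ and by $\Gamma_0(N)$, hence by $x(l^{-j})$ for every $j\ge0$. Its stabilizer is not discrete, so Theorem \ref{thm:rigid} and Proposition \ref{prop:eta} give 2.

Assume 2, and let $l$ be a square prime to $6$. Apply Theorem \ref{thm:diag} with $\chi'=\chi$ and $\br'=\br$. Then $\kappa=0$, both sums in \eqref{C2} are multiples of $l-1\equiv0\pmod{24}$, and $\prod n^{|s_n|}$ is a square. This proves 3, which implies 1.
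\end{proof}

\section{Vector-valued Multiplier Systems}\label{sec:vector}
Call a representation of $\wt G$ a \emph{congruence representation} if on some $\wt{\Gamma(n)}$ it is a direct sum of copies of $1$ and $v_\eta$. Let $\mathrm{Sym}^j$ be the $j$th symmetric power of the standard representation of $\SL$.

\begin{thm}\label{thm:vector}
Let $G,G'$ be any congruence subgroups, and let $\alpha\in\GLQ$ be such that $\Delta=\langle G^\alpha,G'\rangle$ is not discrete. Let $\rho,\rho'$ be finite-dimensional complex representations of $\wt G,\wt{G'}$ such that $\rho^\alpha$ and $\rho'$ are isomorphic on $\wt{G^\alpha}\cap\wt{G'}$. Then each of $\rho,\rho'$ has the form $\bigoplus_j\mathrm{Sym}^j\otimes\pi_j$ with congruence representations $\pi_j$.
\end{thm}
\begin{proof}
By symmetry it suffices to treat $\rho'$. We may assume that $\alpha=I$ and that $\rho=\rho'$ on the intersection. For sufficiently divisible $n$, the linear span of $\rho(\wt{\Gamma(n)})$ is an algebra $\mathcal A$ independent of $n$. Let $Z$ be its center.

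For each $g\in\Delta$ there is a unique automorphism $a(g)$ of $\mathcal A$ with $a(g)\rho(\gamma)=\rho(g\gamma g^{-1})$ for all $\gamma$ in some $\wt{\Gamma(n)}$. Uniqueness holds because these $\rho(\gamma)$ span $\mathcal A$. For $g$ in $G$ or $G'$ the automorphism is conjugation by $\rho(\wt g)$ or $\rho'(\wt g)$, and in general it is a composite of these. Thus $a$ is a representation of $\Delta$. By Lemma \ref{lemm:dich} and (S), it agrees on some $\Lambda_p(n_0)$ with a rational representation of $\SL(\C)$.

On a small $\Gamma(n)$, which is Zariski dense, the automorphisms $a(g)$ are inner. So this rational representation takes values in $\mathcal A^\times/Z^\times$. Since $\SL(\C)$ is semisimple and simply connected, it lifts to a rational homomorphism $\sigma\colon\SL(\C)\to\mathcal A^\times$.

On a small $\wt{\Gamma(n)}$, the map $u(\gamma)=\sigma(\gamma)^{-1}\rho(\gamma)$ is therefore a homomorphism to $Z^\times$. For $g\in\Lambda_p(n_0)$ and $\gamma$ in a sufficiently small congruence subgroup,
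\[
u(g\gamma g^{-1})=\sigma(g)u(\gamma)\sigma(g)^{-1}=u(\gamma).
\]
The image of $u$ is a finitely generated abelian group, so it embeds in a finite power of $\C^\times$. By Theorem \ref{thm:rigid}, each coordinate has germ $1$ or $\theta$. After enlarging $n$, the map $u$ thus factors through the quadratic character $v_\eta$ of $\wt{\Gamma(n)}$.

In particular $\rho'=\sigma$ on the kernel of that character. Let $g\in\wt{G'}$. Since $g$ fixes $\theta$, the identity $\rho'(g)\sigma(\gamma)\rho'(g)^{-1}=\sigma(g\gamma g^{-1})$ holds for $\gamma$ in a congruence subgroup. By Zariski density it holds on $\SL(\C)$. Hence $\pi(g)=\sigma(g)^{-1}\rho'(g)$ commutes with the image of $\sigma$. It follows that $\pi$ is a representation of $\wt{G'}$ extending $u$. Decomposing into $\sigma$-isotypic components gives the result.
\end{proof}

\section{Miscellaneous Observations}\label{sec:misc}
The congruence hypothesis on the groups cannot be dropped from Theorem \ref{thm:vector}, even in rank one. Take $G=\SL(\Z)$ and $v=v_\eta^r$ with $r\in\Q\setminus\Z$, and put $H=G^{B_2}$. Let $R$ be the largest normal subgroup of $\wt H$ contained in $\ker v$. It has finite index in $\wt H$. The group generated by $R$, $z$ and the lift of $x(1/2)$ is the preimage $\wt{G'}$ of a subgroup $G'$ of finite index in $H$.

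The quotient $\wt{G'}/R$ is abelian, so the restriction of $v$ to $\wt G\cap\wt{G'}$ extends to a character $v'$ of $\wt{G'}$. Thus $v$ and $v'$ are $I$-compatible. The group $\langle G,G'\rangle$ contains $x(1/2)y(1)$, of trace $5/2$, so it is not discrete. Nevertheless $v$ is not a congruence character. Every rational weight therefore occurs in the nondiscrete case once noncongruence groups are allowed.

\end{document}
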